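\documentclass[12pt]{article}

\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{fact}{Fact}

\begin{document}
\title{Short proofs of codegree conditions for tiling balanced complete $3$-partite $3$-graphs and generalized 4-cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An $F$-factor of a 3-graph $H$ is a family of copies of $F$ whose vertex sets partition $V(H)$. Let $K^3(m)$ be the complete 3-partite 3-graph with $m$ vertices in each class. Hou, Liu and Ma proved that, for $m\ge2$ and large $n$ divisible by $3m$, minimum codegree $n/2+m^{1/m}n^{1-1/m}$ forces a $K^3(m)$-factor in a 3-graph of order $n$. We give a short proof which needs no regularity, no lattices and no extremal case, and which quotes only the K\H{o}v\'ari--S\'os--Tur\'an theorem. The main step is a greedy construction of a set of $O(\log n)$ vertices that can absorb any one other vertex. Adding a parity argument, we also recover their exact codegree condition for $K^3_{m,m}$-factors, which includes the case of the generalized 4-cycle.
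\end{abstract}

\section{Introduction}
A {\it $k$-graph} $H=(V,E)$ consists of a finite set $V$ of vertices and a family $E$ of $k$-subsets of $V$, called edges. For a $k$-graph $F$, an {\it $F$-tiling} of $H$ is a family of pairwise disjoint copies of $F$ in $H$, and an {\it $F$-factor} is an $F$-tiling that misses no vertex. The {\it minimum codegree} $\delta_{k-1}(H)$ is the largest $d$ such that every $(k-1)$-set of vertices lies in at least $d$ edges.

For graphs, the minimum degree that forces an $F$-factor was found by Hajnal and Szemer\'edi~\cite{HS} when $F$ is complete, and by K\"uhn and Osthus~\cite{KO}, up to an additive constant, for every $F$. For $k\ge3$, R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS09} found the exact codegree threshold for perfect matchings in large $k$-graphs; see~\cite{RRSS} for a short proof of a slightly weaker bound.

Write $K^k(m)$ for the complete $k$-partite $k$-graph with classes of size $m$. Mycroft~\cite{My} used the hypergraph blow-up lemma to determine the threshold asymptotically for every complete $k$-partite $k$-graph; for $K^k(m)$ it is $n/2+o(n)$. He conjectured that the error terms in his result can be taken to be constants, and Gao, Han and Zhao~\cite{GHZ} disproved this. For $K^3(m)$, Hou, Liu and Ma~\cite{HLM} obtained the following theorem, which they stated with $c=m^{1/m}$.

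\begin{thm}\label{mainK}
Let $m\ge2$ be an integer and $c>(m-1)^{1/m}$. If $n$ is a sufficiently large multiple of $3m$, then every 3-graph $H$ of order $n$ with $\delta_2(H)\ge n/2+cn^{1-1/m}$ has a $K^3(m)$-factor.
\end{thm}

They also considered the 3-graph $K^3_{m,m}$ of Mubayi and Verstra\"ete~\cite{MV}. It consists of $m$ disjoint pairs $p_1,\dots,p_m$ and $m$ further vertices $v_1,\dots,v_m$, and its edges are all the sets $p_i\cup\{v_j\}$. Thus $K^3_{m,m}$ is a spanning subgraph of $K^3(m)$, and $K^3_{2,2}$ is the generalized 4-cycle.

\begin{thm}[\cite{HLM}]\label{mainC}
Let $m\ge1$ be an integer. If $n$ is a sufficiently large multiple of $3m$, then every 3-graph $H$ of order $n$ with
\begin{equation}\label{codeg}
\delta_2(H)\ge\begin{cases}
\lfloor n/2\rfloor-1 & \text{if } n\equiv1\pmod 4,\\
\lceil n/2\rceil-1 & \text{otherwise}
\end{cases}
\end{equation}
has a $K^3_{m,m}$-factor.
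\end{thm}

Constructions in~\cite{HLM} show that (\ref{codeg}) is best possible, and that an error term of order $\sqrt n$ is needed in Theorem~\ref{mainK} when $m=2$.

The only earlier proofs of these theorems that we know are those of~\cite{HLM}. They distinguish whether or not $H$ is close to an extremal construction. If it is not, they combine lattice-based absorption with a stability lemma and Mycroft's almost tiling lemma. If it is, they relocate and cover the atypical vertices, correct the divisibility, and apply a packing theorem for almost complete partite hypergraphs.

In this paper we prove both theorems directly. For Theorem~\ref{mainK} we build a set $W$ of $O(\log n)$ vertices such that $W\cup\{v\}$ has a factor for {\it every} vertex $v\notin W$. This requires just one connector across each of $O(\log n)$ cuts, rather than a positive density of connectors. Such a connector exists whether or not $H$ is nearly extremal, so we never have to determine the structure of $H$. An exchange argument then tiles all but a constant number of vertices, and each remaining vertex is given its own set $W$.

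Several ingredients come from earlier work. The absorbing method is due to R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS06}, and our exchange argument is modelled on theirs for near perfect matchings~\cite{RRS09}. Connectors and their concatenation are taken from Lo and Markstr\"om~\cite{LM}. Absorbing families of logarithmic size were used, for example, by Han and Treglown~\cite{HT}, and Gao and Han~\cite{GH} set aside a copy of $F$ to correct a parity at the end. The use of the K\H{o}v\'ari--S\'os--Tur\'an theorem in Lemma~\ref{connect}, and the matching-or-star argument in Lemma~\ref{cheap}, are adapted from the extremal case of~\cite{HLM} (Claims 4 and 5 of the arXiv version).

We end this section with some notation. Throughout, $m$ and $c$ are fixed, $H=(V,E)$ is a 3-graph of sufficiently large order $n$, and implied constants depend only on $m$ and $c$. For a pair $p\subseteq V$, let $N(p)$ be the set of its {\it neighbours}, the vertices $v$ with $p\cup\{v\}\in E$. The {\it link} $N(v)$ of a vertex $v$ is the set of pairs $p$ with $v\in N(p)$; we regard it as a graph on $V$. If $Q$ is a complete bipartite graph $K^2(s)$ with vertices in $V$, put $N(Q)=\bigcap_{p\in E(Q)}N(p)$. Then $V(Q)$ and any $s$ vertices of $N(Q)$ span a copy of $K^3(s)$. If $\delta_2(H)\ge n/2-2$, then every vertex $v$ has $|N(v)|\ge(n-1)\delta_2(H)/2\ge(1/4-o(1))n^2$, and hence
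\begin{equation}\label{sum}
\sum_{w\in V}|N(v)\cap N(w)|=\sum_{p\in N(v)}|N(p)|\ge(1/8-o(1))n^3.
\end{equation}

\section{Lemmas and proofs of main results}
Let $F$ be $K^3(m)$ or $K^3_{m,m}$. A {\it tile} is a set of $3m$ vertices spanning a copy of $F$ in $H$. An {\it $(x,y)$-connector} is a $(3m-1)$-set $S$ such that $S\cup\{x\}$ and $S\cup\{y\}$ are both tiles. For $A\subseteq V$, an {\it $A$-absorber} is a set $W\subseteq V$ with $|W|\equiv-1\pmod{3m}$ such that $H[W\cup\{v\}]$ has an $F$-factor for every $v\in A\setminus W$.

Call a set of vertices {\it small} if its size is at most $\log^2n$. A nonempty set $A\subseteq V$ is {\it linked} if
\begin{itemize}
\item[(L1)] $\sum_{w\in A}|N(v)\cap N(w)|\ge n^3/20$ for every $v\in A$;
\item[(L2)] for every small $Z\subseteq V$ and every partition of $A\setminus Z$ into nonempty sets $X$ and $Y$, there is an $(x,y)$-connector in $V\setminus Z$ for some $x\in X$ and $y\in Y$.
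\end{itemize}
Note that (L1) implies $|A|\ge n/10$. For Theorem~\ref{mainK} we need only the case $A=V$, together with the next three lemmas.

\begin{lem}[Absorption lemma]\label{absorb}
If $A$ is linked and $|Z|\le\frac12\log^2n$, then there is an $A$-absorber $W\subseteq V\setminus Z$ with $|W|=O(\log n)$.
\end{lem}

\begin{lem}[Almost tiling lemma]\label{almost}
There is an integer $C=C(m)$ such that, if $\delta_2(H)\ge2n/5$, then $H$ has a $K^3(m)$-tiling missing at most $C$ vertices.
\end{lem}

Lemma~\ref{almost} is a special case of~\cite[Lemma 1.5]{My}, but we give an elementary proof. From now on $C$ denotes this constant. If $n\equiv C\pmod{3m}$, then by discarding copies we can make the tiling miss exactly $C$ vertices.

\begin{lem}[Connecting lemma]\label{connect}
Let $m\ge2$, $c>(m-1)^{1/m}$ and $F=K^3(m)$. If $\delta_2(H)\ge n/2+cn^{1-1/m}$ and $V$ is partitioned into nonempty sets $X$ and $Y$, then there is an $(x,y)$-connector for some $x\in X$ and $y\in Y$.
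\end{lem}

The first two lemmas combine as follows.

\begin{fact}\label{finish}
If $3m\mid n$, $\delta_2(H)\ge n/2-2$ and $V$ is linked, then $H$ has an $F$-factor.
\end{fact}
\begin{proof}
Apply Lemma~\ref{absorb} repeatedly to get $C$ disjoint $V$-absorbers, each of size $O(\log n)$. The number of remaining vertices is congruent to $C$ modulo $3m$, so by Lemma~\ref{almost} we can tile all but exactly $C$ of them. Add one of these $C$ vertices to each absorber.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{mainK}]
By Fact~\ref{finish} it suffices to show that $V$ is linked. Condition (L1) follows from (\ref{sum}). Fix $c'$ with $(m-1)^{1/m}<c'<c$. If $Z$ is small, then $\delta_2(H-Z)\ge n/2+c'n^{1-1/m}$, because $m\ge2$. So Lemma~\ref{connect}, applied to $H-Z$ with $c'$ in place of $c$, gives (L2).
\end{proof}

Under the weaker condition (\ref{codeg}) the set $V$ need not be linked. For Theorem~\ref{mainC} we replace Lemma~\ref{connect} by the following two lemmas.

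\begin{lem}[Partition lemma]\label{partition}
Let $F=K^3_{m,m}$ and $\delta_2(H)\ge n/2-2$. If $V$ is not linked, then it can be partitioned into two linked sets.
\end{lem}

\begin{lem}[Parity lemma]\label{parity}
Let $F=K^3_{m,m}$, let $H$ satisfy {\rm(\ref{codeg})}, and let $V=A\cup B$ be a partition with $|A|,|B|\ge n/10$. After possibly interchanging $A$ and $B$, there are a set $R$ of $O(1)$ vertices and integers $a,b\ge0$ with the following property. For every even $j$ with $0\le j\le C$, some $F$-tiling of $H[R]$ misses exactly $a+j$ vertices of $R\cap A$ and $b-j$ vertices of $R\cap B$. The same holds for odd $j$, unless
\begin{equation}\label{even}
|B| \text{ is even and } |T\cap B| \text{ is even for every tile } T.
\end{equation}
\end{lem}

\begin{proof}[\bf Proof of Theorem~\ref{mainC}]
By Fact~\ref{finish} and Lemma~\ref{partition}, we may assume that $V$ is partitioned into linked sets $A$ and $B$. Take $R,a,b$ from Lemma~\ref{parity}. By Lemma~\ref{absorb} we can choose $a+C$ absorbers for $A$ and $b$ absorbers for $B$, all of size $O(\log n)$ and disjoint from each other and from $R$. Let $W$ be the union of $R$ and these absorbers. Modulo $3m$ we have $|R|\equiv a+b$, and so $|W|\equiv-C$. By Lemma~\ref{almost}, some $F$-tiling of $H-W$ misses a set $U$ of exactly $C$ vertices. Put $j=|U\cap B|$.

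Suppose that (\ref{even}) holds. Then $|R\cap B|\equiv b\pmod2$, each $A$-absorber has an even number of vertices in $B$, and each $B$-absorber has an odd number. Hence $|W\cap B|$ is even, and therefore so is $j$.

So in every case Lemma~\ref{parity} supplies a tiling of $H[R]$ for this $j$. It leaves uncovered in $R\cup U$ exactly $(a+j)+(C-j)=a+C$ vertices of $A$ and $(b-j)+j=b$ vertices of $B$. Add each of them to its own absorber of the appropriate kind.
\end{proof}

It remains to prove the lemmas. Lemma~\ref{absorb} is proved in Section~3, and Lemmas~\ref{almost} and~\ref{connect} in Section~4; this completes Theorem~\ref{mainK}. Section~5 contains the proofs of Lemmas~\ref{partition} and~\ref{parity}, and is needed only for Theorem~\ref{mainC}.

\section{Absorption lemma}
We start with a standard consequence of convexity (compare~\cite{Er,KST}).

\begin{lem}\label{count}
For every integer $s\ge1$ and every $\rho>0$ there are $\epsilon>0$ and $r_0$ such that the following holds for $r\ge r_0$. Let $(G_i)_{i\in I}$ be a finite nonempty family of graphs on the same $r$ vertices, with at least $\rho r^2$ edges on average. Then there are at least $\epsilon r^{2s}$ labelled copies of $K^2(s)$, each of which lies in $G_i$ for at least $\epsilon|I|$ indices $i$.
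\end{lem}
\begin{proof}
Choose vertices $u_1,\dots,u_s,w_1,\dots,w_s$ independently and uniformly. By two applications of Jensen's inequality, the probability that all pairs $u_jw_k$ are edges of $G_i$ is
\[
\mathbb{E}\Big[\Big(\frac{|\bigcap_jN_{G_i}(u_j)|}{r}\Big)^{s}\Big]
\ge\Big(\mathbb{E}\Big[\Big(\frac{d_{G_i}(w_1)}{r}\Big)^s\Big]\Big)^s
\ge\Big(\frac{2e(G_i)}{r^2}\Big)^{s^2}.
\]
By a third application, the proportion of indices $i$ for which this happens has expectation at least $(2\rho)^{s^2}=:3\epsilon$. So this proportion is at least $\epsilon$ with probability at least $2\epsilon$. For large $r$, the probability that two of the chosen vertices coincide is less than $\epsilon$.
\end{proof}

\begin{proof}[\bf Proof of Lemma~\ref{absorb}]
We first find $O(\log n)$ sets which between them absorb every vertex of $A$, and then merge them into one.

\begin{claim}\label{cover}
For some $t=O(\log n)$ there are sets $A_1,\dots,A_t$, each of size $\Omega(n)$ and with union $A$, and disjoint $(3m-1)$-sets $S_1,\dots,S_t\subseteq V\setminus Z$, such that $S_i$ is an $A_i$-absorber for each $i$.
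\end{claim}

\noindent{\it Proof of Claim~\ref{cover}:} Take $\epsilon$ from Lemma~\ref{count} with $s=m$ and $\rho=1/20$. Call a labelled copy $Q$ of $K^2(m)$ {\it rich} if $|N(Q)\cap A|\ge\epsilon|A|$. For $v\in A$, condition (L1) lets us apply Lemma~\ref{count} to the graphs $N(v)\cap N(w)$, $w\in A$. Hence $v\in N(Q)$ for at least $\epsilon n^{2m}$ rich copies $Q$.

There are at most $n^{2m}$ labelled copies in all, and only $o(n^{2m})$ of them meet a given small set $Z'$. By averaging, for every $A'\subseteq A$ there is a rich $Q$ avoiding $Z'$ with $|N(Q)\cap A'|\ge\epsilon|A'|/2$. Adding $m-1$ vertices of $N(Q)\setminus Z'$ to $V(Q)$ gives an absorber for $N(Q)\cap A$.

At step $i$, use this with $A'=A\setminus\bigcup_{j<i}A_j$ and $Z'=Z\cup\bigcup_{j<i}S_j$. Let $A_i=N(Q)\cap A$, and let $S_i$ be the absorber obtained. Each step multiplies $|A'|$ by at most $1-\epsilon/2$. So $A'$ is empty after $O(\log n)$ steps, and $Z'$ is small throughout. \quad\rule{1mm}{2mm}

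\medskip

For $j=1,\dots,t$, renumbering the pairs $(A_i,S_i)$ as we go, we construct an $(A_1\cup\dots\cup A_j)$-absorber $W_j$ of size at most $6mj$ which is disjoint from $Z\cup S_{j+1}\cup\dots\cup S_t$. Then $W=W_t$ is as required.

Put $W_1=S_1$. Given $W_j$ with $j<t$, the set $Z'=Z\cup W_j\cup S_{j+1}\cup\dots\cup S_t$ is small. Every $A_i$ has at least two vertices outside $Z'$, so we can partition $A\setminus Z'$ into nonempty sets $X\subseteq A_1\cup\dots\cup A_j$ and $Y\subseteq A_{j+1}\cup\dots\cup A_t$. By (L2) there is an $(x,y)$-connector $S\subseteq V\setminus Z'$ with $x\in X$ and $y\in Y$. Renumber the pairs with $i>j$ so that $y\in A_{j+1}$, and put
\[
W_{j+1}=W_j\cup\{x\}\cup S\cup\{y\}\cup S_{j+1}.
\]
This adds exactly $6m$ vertices. For $v\notin W_{j+1}$, split $W_{j+1}\cup\{v\}$ into
\[
\begin{array}{llll}
W_j\cup\{v\}, & S\cup\{x\}, & S_{j+1}\cup\{y\} & \text{if } v\in A_1\cup\dots\cup A_j,\\[2pt]
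W_j\cup\{x\}, & S\cup\{y\}, & S_{j+1}\cup\{v\} & \text{if } v\in A_{j+1}.
\end{array}
\]
In both cases each of the three parts has an $F$-factor, so $W_{j+1}$ is an $(A_1\cup\dots\cup A_{j+1})$-absorber.
\end{proof}

\section{Almost tiling lemma and connecting lemma}

\begin{proof}[\bf Proof of Lemma~\ref{almost}]
Take $\epsilon$ and $r_0$ from Lemma~\ref{count} with $s=m(m+1)$ and $\rho=1/(240m8^m)$, and fix an integer $C\ge\max\{r_0,2\}$. Suppose that a largest $K^3(m)$-tiling $\mathcal M$ misses at least $C$ vertices, and let $U$ consist of $C$ of them. Partition $V\setminus U$ into {\it blocks} of size $3m$, one possibly smaller, so that the vertex set of each member of $\mathcal M$ is a block. Let $I$ be the family of all $(m+1)$-sets that lie inside a block, so $|I|\le8^mn$. For $S\in I$, let $G_S$ be the graph on $U$ formed by the pairs $p$ with $S\subseteq N(p)$.

A pair $p\subseteq U$ has at least $2n/5-C$ neighbours outside $U$. At most $n/3+m$ of them lie in blocks that contain at most $m$ neighbours of $p$. So at least $n/20$ lie in the other blocks, and $p$ is an edge of $G_S$ for at least $n/(60m)$ sets $S\in I$. Hence $|I|=\Omega(n)$, and the graphs $G_S$ have at least $\binom C2/(60m8^m)\ge\rho C^2$ edges on average.

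By Lemma~\ref{count}, some copy $Q$ of $K^2(s)$ in $U$ lies in $G_S$ for at least $\epsilon|I|>m8^m$ sets $S$. Choose $m$ of these sets from different blocks. Their union consists of $s$ vertices of $N(Q)$, and so forms a copy of $K^3(s)$ with $V(Q)$. This copy splits into $m+1$ copies of $K^3(m)$, and it meets at most $m$ members of $\mathcal M$. Exchanging those members for the new copies enlarges $\mathcal M$, a contradiction.
\end{proof}

The error term in Theorem~\ref{mainK} comes from the following classical bound.

\begin{lem}[K\H{o}v\'ari, S\'os and Tur\'an~\cite{KST}]\label{kst}
For $m\ge2$, a graph of order $n$ with no copy of $K^2(m)$ has at most $\frac12(m-1)^{1/m}n^{2-1/m}+\frac12mn$ edges.
\end{lem}

\begin{proof}[\bf Proof of Lemma~\ref{connect}]
Assume that $|X|\le n/2\le|Y|$, and fix any $x\in X$. It suffices to find $y\in Y$ and a copy $Q$ of $K^2(m)$ in $N(x)\cap N(y)$ with $|N(Q)|\ge m+1$. Indeed, $V(Q)$ and $m-1$ vertices of $N(Q)\setminus\{x,y\}$ then form an $(x,y)$-connector.

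Put $d=cn^{1-1/m}$ and fix $\eta>0$ with $(1-4\eta)c>(m-1)^{1/m}$. The link $N(x)$ has at least $(n-1)(n/2+d)/2\ge n^2/4$ pairs. Call such a pair {\it heavy} if it has at least $n/(4m^2)$ neighbours in $Y$, and {\it light} otherwise.

First assume that at least $\eta n^2$ pairs are heavy. Then the graphs $N(x)\cap N(y)$, $y\in Y$, have at least $\eta n^2/(4m^2)$ edges on average. By Lemma~\ref{count}, some copy $Q$ of $K^2(m)$ lies in $\Omega(n)$ of them, and we are done.

Otherwise at least $(1/4-\eta)n^2$ pairs are light. Every pair has at most $n/2-d$ non-neighbours. As $|Y|\ge n/2$, its neighbours include a proportion at least $2d/n$ of $Y$. So for some $y\in Y$ the number of light pairs in $N(y)$ is at least
\[
\Big(\frac14-\eta\Big)n^2\cdot\frac{2d}n=\frac12(1-4\eta)c\,n^{2-1/m}.
\]
By Lemma~\ref{kst}, these pairs contain a copy $Q$ of $K^2(m)$. Each of the $m^2$ edges of $Q$ is light, so it has at least $n/2-n/(4m^2)$ neighbours in $X$. Since $|X|\le n/2$, we get $|N(Q)|\ge n/2-m^2\cdot n/(4m^2)=n/4$.
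\end{proof}

\section{Partition lemma and parity lemma}
In this section $F=K^3_{m,m}$ and $\delta_2(H)\ge n/2-2$. For this $F$, a constant number of pairs in $N(x)\cap N(y)$ already gives an $(x,y)$-connector.

\begin{fact}\label{sets}
Among any $3m$ subsets of a finite set $D$, each of size at least $|D|/3$, there are $m$ with at least $8^{-m}|D|$ common elements.
\end{fact}
\begin{proof}
Let $z\in D$ lie in $r_z$ of the subsets. The sizes of the $\binom{3m}m\le8^m$ intersections in question add up to $\sum_z\binom{r_z}m\ge\sum_z(r_z-m+1)\ge|D|$.
\end{proof}

\begin{lem}\label{cheap}
Let $Z$ be small.
\begin{itemize}
\item[\rm(a)] If two pairs $p,q$ have at least $3m$ common neighbours outside $Z$, then there is a $(3m-2)$-set $S\subseteq V\setminus Z$ such that $S\cup p$ and $S\cup q$ are tiles.
\item[\rm(b)] If $N(x)\cap N(y)$ contains at least $18m^2$ pairs disjoint from $Z$, then there is an $(x,y)$-connector in $V\setminus Z$.
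\end{itemize}
\end{lem}
\begin{proof}
(a) By Fact~\ref{sets}, some $m$ of these common neighbours have links that share $\Omega(n^2)$ pairs. Let $S$ consist of these $m$ vertices and $m-1$ disjoint shared pairs avoiding $Z\cup p\cup q$.

(b) A graph with at least $18m^2$ edges contains a matching or a star with $3m$ edges, since the vertices of a maximal matching meet every edge. In the case of a matching, Fact~\ref{sets} gives $m$ of its pairs with $\Omega(n)$ common neighbours. Take these pairs and $m-1$ of their common neighbours outside $Z\cup\{x,y\}$. In the case of a star with centre $u$, apply (a) to $\{u,x\}$ and $\{u,y\}$, and take $S\cup\{u\}$.
\end{proof}

\begin{proof}[\bf Proof of Lemma~\ref{partition}]
By (\ref{sum}), $V$ satisfies (L1). So (L2) fails for some small set $Z_0$ and some partition of $V\setminus Z_0$ into nonempty sets $X$ and $Y$. By Lemma~\ref{cheap}(b),
\begin{equation}\label{far}
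|N(x)\cap N(y)|\le n|Z_0|+18m^2=o(n^2)\quad\text{for all } x\in X,\ y\in Y.
\end{equation}
Every link contains at least $(1/4-o(1))n^2$ of the $\binom n2$ pairs. For $x,x'\in X$, inclusion--exclusion applied to $N(x)$, $N(x')$ and $N(y)$, with any $y\in Y$, therefore gives $|N(x)\cap N(x')|\ge(1/4-o(1))n^2$. The same bound holds for any two vertices of $Y$.

Let $A$ be the set of vertices $v$ with $\sum_{w\in X}|N(v)\cap N(w)|\ge n^3/20$, and let $B=V\setminus A$. By (\ref{sum}), every $v\in B$ has $\sum_{w\in Y}|N(v)\cap N(w)|\ge n^3/20$. By (\ref{sum}) and (\ref{far}), $X\subseteq A$ and $Y\subseteq B$. Thus $A$ and $B$ satisfy (L1).

Now let $Z$ be small, and join two vertices $v,w\in A\setminus Z$ if $|N(v)\cap N(w)|\ge n^2/30$. In this graph $X\setminus Z$ is a clique, and by the definition of $A$ every other vertex has a neighbour in that clique. So the graph is connected. Hence every partition of $A\setminus Z$ into two nonempty sets is crossed by an edge, and by Lemma~\ref{cheap}(b) the ends of this edge have a connector in $V\setminus Z$. This proves (L2) for $A$, and the proof for $B$ is the same.
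\end{proof}

\begin{proof}[\bf Proof of Lemma~\ref{parity}]
The exact form of (\ref{codeg}) is used only in the following claim.

\begin{claim}\label{same}
If $|T\cap B|$ has the same parity for all tiles $T$, then {\rm(\ref{even})} holds after possibly interchanging $A$ and $B$.
\end{claim}

\noindent{\it Proof of Claim~\ref{same}:} Put $\delta=\delta_2(H)$. The hypothesis is symmetric in $A$ and $B$, and it rules out any $(x,y)$-connector with $x\in A$ and $y\in B$. By Lemma~\ref{cheap}(b),
\[
\sum_p|N(p)\cap A|\,|N(p)\cap B|=\sum_{x\in A,\,y\in B}|N(x)\cap N(y)|=O(n^2).
\]
Call a pair $p$ {\it pure} if $N(p)\subseteq A$ or $N(p)\subseteq B$. Any other pair contributes at least $\delta-1$ to the left side, so all but $O(n)$ pairs are pure. Take a pure pair $q$ with one vertex in each part, and name the parts so that $N(q)\subseteq B$. Then $|B|\ge\delta+1$. Also $|A|\ge\delta$, because the link of a vertex of $A$ contains a pure pair.

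Let $p\subseteq A$ be a pure pair. If $N(p)\subseteq B$, then $|N(p)\cap N(q)|\ge2\delta-|B|\ge3\delta-n\ge3m$. Lemma~\ref{cheap}(a) then gives tiles $S\cup p$ and $S\cup q$ of different parities, a contradiction. So $N(p)\subseteq A$ and $|A|\ge\delta+2$.

Hence $n\ge2\delta+3$. By (\ref{codeg}), this forces $n\equiv1\pmod4$ and $n=2\delta+3$. Therefore $|B|=\delta+1=(n-1)/2$ is even, and $N(p)=A\setminus p$ for every pure pair $p\subseteq A$. Now $m$ disjoint pure pairs in $A$ and $m$ further vertices of $A$ form a tile disjoint from $B$. So $|T\cap B|$ is even for every tile $T$. \quad\rule{1mm}{2mm}

\medskip

A {\it switch} is an ordered pair $(T,T')$ of tiles, which may overlap, and its {\it gain} is $|T'\cap B|-|T\cap B|$. Name the parts so that (\ref{even}) holds, if this is possible. If it is not, then by Claim~\ref{same} we can fix a {\it special} switch of gain $-g$, where $g$ is odd and $1\le g\le3m$.

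Outside any small set $Z$ there is a switch of gain 1 or 2. To see this, take pairs $p_0,p_1,p_2\subseteq V\setminus Z$ with $|p_i\cap B|=i$. Each has at least $n/2-2$ neighbours, so two of them have at least $n/7$ common neighbours, and Lemma~\ref{cheap}(a) applies. We can therefore choose $2(C+3m)$ such switches greedily, vertex-disjoint from each other and from the special switch. Keep $C+3m$ of them with the same gain $h\in\{1,2\}$, and call these {\it ordinary}.

Let $R$ be the set of vertices of the ordinary switches and of the special switch, if there is one. The first tiles of these switches form a tiling of $H[R]$. Let $a$ and $b$ be the numbers of vertices it misses in $R\cap A$ and $R\cap B$. For even $j$, replace $T$ by $T'$ in $j/h$ ordinary switches. For odd $j$, if (\ref{even}) fails, do so in the special switch and in $(j+g)/h$ ordinary switches. The new tiling has the same number of tiles and covers $j$ more vertices of $B$, so it covers $j$ fewer vertices of $A$, as required.
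\end{proof}

\begin{thebibliography}{99}

\bibitem{Er} P. Erd\H{o}s, On extremal problems of graphs and generalized graphs, Israel J. Math. 2 (1964), 183--190.

\bibitem{GH} W. Gao and J. Han, Minimum codegree threshold for $C_6^3$-factors in 3-uniform hypergraphs, Combin. Probab. Comput. 26 (2017); arXiv:1508.05152.

\bibitem{GHZ} W. Gao, J. Han and Y. Zhao, Codegree conditions for tiling complete $k$-partite $k$-graphs and loose cycles, Combin. Probab. Comput. 28 (2019); arXiv:1612.07247.

\bibitem{HS} A. Hajnal and E. Szemer\'edi, Proof of a conjecture of P. Erd\H{o}s, in: Combinatorial Theory and its Applications II, North-Holland, 1970, 601--623.

\bibitem{HT} J. Han and A. Treglown, The complexity of perfect matchings and packings in dense hypergraphs, J. Combin. Theory Ser. B 141 (2020); arXiv:1609.06147.

\bibitem{HLM} X. Hou, B. Liu and Y. Ma, Codegree threshold for tiling balanced complete 3-partite 3-graphs and generalized 4-cycles, Electron. J. Combin. 27(3) (2020), P3.47; arXiv:1805.05742.

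\bibitem{KST} T. K\H{o}v\'ari, V. T. S\'os and P. Tur\'an, On a problem of K. Zarankiewicz, Colloq. Math. 3 (1954), 50--57.

\bibitem{KO} D. K\"uhn and D. Osthus, The minimum degree threshold for perfect graph packings, Combinatorica 29 (2009), 65--107.

\bibitem{LM} A. Lo and K. Markstr\"om, $F$-factors in hypergraphs via absorption, Graphs Combin. 31 (2015), 679--712.

\bibitem{MV} D. Mubayi and J. Verstra\"ete, A hypergraph extension of the bipartite Tur\'an problem, J. Combin. Theory Ser. A 106 (2004), 237--253.

\bibitem{My} R. Mycroft, Packing $k$-partite $k$-uniform hypergraphs, J. Combin. Theory Ser. A 138 (2016), 60--132.

\bibitem{RRSS} V. R\"odl, A. Ruci\'nski, M. Schacht and E. Szemer\'edi, A note on perfect matchings in uniform hypergraphs with large minimum collective degree, Comment. Math. Univ. Carolin. 49 (2008), 633--636.

\bibitem{RRS06} V. R\"odl, A. Ruci\'nski and E. Szemer\'edi, A Dirac-type theorem for 3-uniform hypergraphs, Combin. Probab. Comput. 15 (2006), 229--251.

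\bibitem{RRS09} V. R\"odl, A. Ruci\'nski and E. Szemer\'edi, Perfect matchings in large uniform hypergraphs with large minimum collective degree, J. Combin. Theory Ser. A 116 (2009), 613--636.

\end{thebibliography}

\end{document}
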